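# An Exact Criterion for Linear Equilibria in Strategic Communication over Gaussian Channels

Claude

*Autonomous unpublished manuscript*

*Abstract*—Akyol, Langbort and Başar showed that a committed transmitter with a scalar Gaussian source and a private bias should encode linearly over a scalar Gaussian channel. This paper determines exactly when linear encoding is optimal for sources and channels of arbitrary dimension, with receiver side information, channel interference, and an arbitrary quadratic form as the transmitter's cost. A linear policy is optimal among single-letter policies if and only if it is optimal at every block length, and both properties are equivalent to a linear matrix inequality in two scalar multipliers. Under a mild condition, either every equilibrium sends a linear signal or no linear policy is an equilibrium. The criterion is solved explicitly for vector channels with side information, which settles a question left open by those authors. It also shows that their product-term condition for control problems is not sufficient. Finally, it covers two-stage teams, and extends the recently found linear region of Witsenhausen's problem to vectors and to all block lengths.

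## I. Introduction

In strategic communication, an informed transmitter commits to an encoding policy, and a receiver with a different objective responds optimally. Akyol, Langbort and Başar [1] studied this form of Bayesian persuasion [2] with quadratic costs and Gaussian variables. Their central result is the optimality of linear policies, over a noiseless link [1, Theorem 4] and over a scalar Gaussian channel [1, Theorem 7].

The noiseless result holds in every dimension [3], [4]. The noisy one does not, and the usual argument cannot locate where it fails. That argument checks whether a linear policy meets the Shannon bound. If the bound is missed, long block codes do better, but it is unclear whether any single-letter policy does. This gap is pointed out in [1, Remark 10]. We close it for a general class of games, with the following results.

- We give a necessary and sufficient condition for a linear policy to be optimal among all measurable, possibly randomized, policies. The condition is the same for every block length (Theorem 3).
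- For vector channels with receiver side information, we reduce the condition to an eigenvalue test (Theorem 4). To our knowledge, its necessity for single-letter optimality is new even when the two objectives coincide.
- In the model of [1], a linear equilibrium exists exactly when the side information is uncorrelated with the effective source $X+\alpha\theta$ (Corollary 1).
- We exhibit a control game without product terms that has no linear equilibrium, contrary to [1, Theorem 12]. We also find the linear region of a vector Witsenhausen problem (Theorems 5 and 6).

## II. Preliminaries

### A. Notation

A prime denotes transposition, $|\cdot|$ the Euclidean norm, and $\succeq$ the semidefinite order. For a symmetric, possibly indefinite, matrix $S$ we write $S[x]=x'Sx$. Relative entropy $D(\cdot\|\cdot)$ and mutual information are in nats. The subscripts $Z$ and $U$ select blocks of vectors and matrices.

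### B. Overview of Earlier Results

*1) Strategic communication:* In [1], the pair $(X,\theta)$ is centered Gaussian with covariance $R_{X\theta}=\sigma_X^2\begin{bmatrix}1&\rho\\ \rho&r\end{bmatrix}$, where $r>\rho^2$. The transmitter's cost is $(X+\theta-\hat X)^2$ and the receiver's is $(X-\hat X)^2$. Let

$$\alpha=\frac{2}{1+\sqrt{1+4(r+\rho)}}.\tag{1}$$

**Theorem 1** ([1, Theorem 7]). *Over a scalar Gaussian channel with a power constraint, sending a multiple of $X+\alpha\theta$ at full power is optimal among policies of all block lengths.*

Later work treats privacy objectives [5], rate constraints for vector sources [6], and thresholds for informative signaling over noisy channels [7]. For noisy vector channels, [8] optimizes within the linear class.

*2) Zero-delay coding:* With a common objective, optimal linear codes for vector sources go back to [9], [10]. Conditions under which uncoded transmission meets the Shannon bound appear in [9], [11], [12]. Nonlinear zero-delay maps that improve on linear ones have been designed numerically, with and without side information [13].

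*3) Decentralized control:* Bansal and Başar [14] proved linear optimality for scalar two-stage teams whose cost has no product of the two actions. Witsenhausen's problem [15] has such a product. With control weight $k^2$ and state variance $\sigma^2$, its linear region was recently determined by Lu and Li.

**Theorem 2** ([16]). *The scalar Witsenhausen problem has a linear optimum if and only if $k\ge k_c(\sigma)$. Here $k_c=0$ for $\sigma\le 1/2$. Otherwise $k_c=(2-q)\sqrt{1-q^2}$, where $q\in(0,1)$ solves $\sigma^2q(2-q)(1+q)^2=1$.*

This is the closest precedent for our method. Lu and Li obtain a necessary condition by modifying the controller on a distant tail. They match it with a Gaussian comparison inequality, using the scalar transport formulation of [17]. Our proof also pairs a tail modification with an entropy inequality. It needs neither monotone encoders nor a common objective, and the two halves are joined by the S-lemma. Theorems 1 and 2 are not used in proving our theorems.

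### C. Setting: The Vector Quadratic-Gaussian Game

The transmitter observes $Z\sim\mathcal N(0,I_d)$, which collects the source and the private information after whitening. It selects $U\in\mathbb R^m$ by a stochastic mapping. With $\xi=(Z,U)$, the receiver observes

$$Y=CZ+HU+N=A\xi+N,\qquad A=[\,C\ \ H\,],\quad H\neq0,\tag{2}$$

where $N\sim\mathcal N(0,I)$ is independent of $\xi$. Coordinates of $Y$ that $U$ does not affect are side information. In the other coordinates, $CZ$ is interference. A policy $g$ is admissible if its power $P_g=\mathbb E|U|^2$ is finite and at most $P\in(0,\infty]$.

The receiver chooses $\hat X=h(Y)$. The costs $\varphi_E(\xi,\hat X)$ and $\varphi_D(\xi,\hat X)$ are quadratic forms, and $\varphi_D$ is strictly convex in $\hat X$. Let $L\xi$ minimize $\varphi_D(\xi,\cdot)$. The receiver's best response is then $L\hat\xi$, where $\hat\xi=\mathbb E\{\xi|Y\}$. Define symmetric matrices $Q,V$ by

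$$Q[\xi]=\varphi_E(\xi,L\xi),\qquad V[\xi]=\varphi_E(\xi,0)-\varphi_E(\xi,L\xi).$$

Since $\xi-\hat\xi$ is orthogonal to $\hat\xi$, the transmitter's cost is

$$J(g)=\mathbb E\,Q[\xi]+\mathbb E\,V[\xi-\hat\xi].\tag{3}$$

We make one standing assumption:

$$V_{UU}\succeq0.\tag{4}$$

It holds in each of the following cases.

- $\varphi_D$ has no product of $U$ and $\hat X$, and $\varphi_E$ is arbitrary. Then $L(0,u)=0$, so $V_{UU}=0$. This covers every game in which the receiver estimates the source.
- $\varphi_E=\varphi_D$, with product terms allowed. Then $V\succeq0$.

An *$n$-letter policy* maps i.i.d. copies $Z^n$ stochastically to $U^n$ and uses (2) memorylessly. Its power and its cost $J_n$ are per-letter averages, with $\hat\xi_i=\mathbb E\{\xi_i|Y^n\}$. An admissible single-letter policy $g$ is an *equilibrium* if it minimizes $J$. It is *Shannon sense optimal* if $J(g)\le J_n(\tilde g)$ for every $n$ and every admissible $n$-letter $\tilde g$. It is *linear* if

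$$U=GZ+T,\qquad T\sim\mathcal N(0,\Sigma)\text{ independent of }Z,$$

where $\Sigma\succeq0$ may be zero.

**Problem 1.** *Decide when a linear policy is an equilibrium, and when it is Shannon sense optimal.*

### D. Two Tools

The first tool is Yakubovich's S-lemma; see [18].

**Lemma 1.** *Let $f_1,f_2$ be real quadratic forms on a finite-dimensional space, with $f_2$ positive somewhere. If $f_1\ge0$ wherever $f_2\ge0$, then $f_1\ge\gamma f_2$ everywhere for some $\gamma\ge0$.*

It suffices to check the hypothesis where $f_2>0$. Indeed, if $f_2(x)=0<f_2(\bar x)$, then for a suitable sign $f_2(x\pm\eta\bar x)>0$ for all $\eta>0$.

The second tool follows from the chain rule for relative entropy.

**Lemma 2.** *Let $Y=BZ+\Delta+N$, where $\Delta$ is square integrable and $N\sim\mathcal N(0,I)$ is independent of $(Z,\Delta)$. Put $K=(I+B'B)^{-1}$ and $\hat Z=\mathbb E\{Z|Y\}$. Then*

$$\mathbb E\,K^{-1}[\hat Z-KB'Y]\le\mathbb E|\Delta|^2.$$

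*If equality holds, then $\Delta$ is almost surely a linear function of $Z$, and $Y\sim\mathcal N(0,I+BB')$.*

*Proof.* Let $\mathsf P$ be the law of $(Z,Y)$, and let $\mathsf Q$ be that law when $\Delta=0$. Conditioning on $Z$ gives

$$D(\mathsf P\|\mathsf Q)+I(\Delta;Y|Z)=\tfrac12\mathbb E|\Delta|^2.$$

Next, $\mathsf Q_{Z|Y}=\mathcal N(KB'Y,K)$. Conditioning on $Y$ and separating the shift of the mean gives

$$D(\mathsf P\|\mathsf Q)=D(\mathsf P_Y\|\mathsf Q_Y)+\mathbb E\,D\big(\mathsf P_{Z|Y}\|\mathcal N(\hat Z,K)\big)+\tfrac12\mathbb E\,K^{-1}[\hat Z-KB'Y].$$

All terms are nonnegative, so the inequality follows.

Under equality, the mutual information and the two divergences on the right vanish. Hence $\operatorname{Cov}(\Delta|Z)=\operatorname{Cov}(\Delta,Y|Z)=0$, so $BZ+\Delta=b(Z)$ for some function $b$. Factoring the joint density in both orders gives, for almost every $(z,y)$,

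$$|z|^2+|y-b(z)|^2=(I+BB')^{-1}[y]+K^{-1}[z-\hat z(y)]+\text{const}.$$

By Fubini's theorem, there is an affine basis $y_0,y_1,\dots$ at each point of which this holds for almost every $z$. Subtracting the identities shows that each $(y_j-y_0)'b(z)$ is affine in $z$. Thus $b$ is affine almost everywhere. It is linear because $\mathbb EY=0$. $\square$

## III. Main Results

### A. Equilibrium Conditions

Fix an admissible linear policy $g=(G,\Sigma)$, and let $\Gamma$ be the covariance of $\xi$ under $g$. Define

$$\Sigma_Y=I+A\Gamma A',\qquad F=\Gamma A'\Sigma_Y^{-1},\qquad \Psi=I-FA,\qquad \Phi=Q+\Psi'V\Psi,$$

$$M=[\,-G\ \ I\,],\qquad B=C+HG,\qquad K=(I+B'B)^{-1}.$$

Under $g$ we have $\hat\xi=FY$. For any policy, $M\xi=U-GZ$. Note that $M\Gamma=[\,0\ \ \Sigma\,]$ and $\Sigma_Y=I+BB'+H\Sigma H'$.

**Theorem 3.** *The following are equivalent.*

*(i) $g$ is an equilibrium.*

*(ii) $g$ is Shannon sense optimal.*

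*(iii) There exist $\mu,\gamma\ge0$ such that, with $\Omega=\Phi_{UU}+\mu I$,*

$$\Omega\succeq0,\qquad \Omega G+\Phi_{UZ}=0,\qquad \Omega\Sigma=0,\qquad \mu=0\ \text{ if }P_g<P,\tag{5}$$

$$V\ \preceq\ M'(\Omega-\gamma H'H)M+\gamma\begin{bmatrix}K^{-1}&0\\0&0\end{bmatrix}.\tag{6}$$

*Suppose that (iii) holds with $\gamma>0$, as it must if $V[(z,Gz)]>0$ for some $z$. Then under every optimal $n$-letter policy, $(HU_1,\dots,HU_n)$ is almost surely a linear function of $Z^n$, and $Y^n$ has the same law as under $g$.*

*Proof.* Clearly (ii) implies (i). Step 2 proves that (iii) implies (ii), and Steps 3–5 prove that (i) implies (iii).

*Step 1: A cost identity.* For any $n$-letter policy $\tilde g$, put $\delta_i=\hat\xi_i-FY_i$. Then

$$\Psi\xi_i-FN_i=\xi_i-FY_i=(\xi_i-\hat\xi_i)+\delta_i.$$

The two summands on the left are orthogonal, and so are the two on the right. Therefore

$$J_n(\tilde g)=\operatorname{tr}(F'VF)+\frac1n\sum_i\mathbb E\{\Phi[\xi_i]-V[\delta_i]\}.\tag{7}$$

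If (5) holds, then $\Phi[\xi]+\mu|u|^2-\Omega[M\xi]$ depends only on $z$. Both $\Omega[M\xi]$ and $\delta$ vanish under $g$. Subtracting (7) for $g$ thus gives

$$J_n(\tilde g)-J(g)=\mu(P_g-P_{\tilde g})+\frac1n\sum_i\mathbb E\{\Omega[M\xi_i]-V[\delta_i]\}.\tag{8}$$

*Step 2: Sufficiency.* Assume (iii), and put $\Omega_\gamma=\Omega-\gamma H'H$. The $UU$ block of (6), together with (4), gives $\Omega_\gamma\succeq0$. Then $0\le\operatorname{tr}(\Omega_\gamma\Sigma)=-\gamma\operatorname{tr}(H\Sigma H')$, so

$$\gamma H\Sigma=0,\qquad\Omega_\gamma\Sigma=0.\tag{9}$$

Since $MF=\Sigma H'\Sigma_Y^{-1}$, we get $\Omega_\gamma[M\delta_i]=\Omega_\gamma[M\hat\xi_i]$. By Jensen's inequality,

$$\mathbb E\,\Omega_\gamma[M\delta_i]\le\mathbb E\,\Omega_\gamma[M\xi_i].\tag{10}$$

We also have

$$\gamma\sum_i\mathbb E\,K^{-1}[(\delta_i)_Z]\le\gamma\sum_i\mathbb E|HM\xi_i|^2.\tag{11}$$

This is trivial for $\gamma=0$. For $\gamma>0$, (9) gives $F_Z=B'(I+BB')^{-1}=KB'$, and (11) is Lemma 2 applied to the stacked system $Y_i=BZ_i+HM\xi_i+N_i$.

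Combining (6), (10) and (11) yields $\sum_i\mathbb E\,V[\delta_i]\le\sum_i\mathbb E\,\Omega[M\xi_i]$. Moreover, $\mu(P_g-P_{\tilde g})\ge0$ for admissible $\tilde g$. So (8) is nonnegative, which is (ii).

An optimal $\tilde g$ must give equality in (11). For $\gamma>0$, the equality case of Lemma 2 then proves the last assertion of the theorem. Evaluating (6) at $(z,Gz)$ shows that $V[(z,Gz)]>0$ forces $\gamma>0$.

*Step 3: First-order conditions.* From now on assume (i). The covariances of linear policies form the convex set $\{\tilde\Gamma\succeq0:\tilde\Gamma_{ZZ}=I\}$. Along a segment $\Gamma+\eta(\tilde\Gamma-\Gamma)$, the estimator gain differs from $F$ by $O(\eta)$, so $\mathbb E\,V[\delta]=O(\eta^2)$. By (7), $\Gamma$ minimizes $\operatorname{tr}(\Phi\tilde\Gamma)$ over this set subject to $\operatorname{tr}\tilde\Gamma_{UU}\le P$.

The policy $U=0$ is strictly feasible. Hence there is a Lagrange multiplier $\mu\ge0$, zero if $P_g<P$, such that $(G,\Sigma)$ minimizes

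$$\operatorname{tr}(\tilde G'\Omega\tilde G)+2\operatorname{tr}(\tilde G'\Phi_{UZ})+\operatorname{tr}(\Omega\tilde\Sigma)$$

over all $\tilde G$ and all $\tilde\Sigma\succeq0$. This gives (5).

*Step 4: Signaling a rare event.* We claim that no vector $\xi_0=(z_0,u_0)$ satisfies both

$$|z_0|^2<\Sigma_Y^{-1}[A\xi_0]\qquad\text{and}\qquad\Omega[M\xi_0]<V[\Psi\xi_0].\tag{12}$$

Suppose one does. The inequalities are strict, so we may take $z_0\ne0$. For $t\to\infty$, let

$$\mathcal E=\{|Z-tz_0|\le1\},\qquad p=\mathbb P(\mathcal E)=e^{-t^2|z_0|^2/2+O(t)},\qquad\eta=t\sqrt p\to0.$$

Write $U^\circ=GZ+T$, and define $\tilde g$ by

$$U=tu_0\ \text{ on }\mathcal E,\qquad U=aU^\circ\ \text{ on }\mathcal E^c.$$

If $P_g<P$, take $a=1$. If $P_g=P$, choose $a>0$ so that $P_{\tilde g}=P$. Since $\mathbb E\{|U^\circ|^2 1_{\mathcal E}\}=O(\eta^2)$, in both cases $\tilde g$ is admissible for large $t$, $a=1+O(\eta^2)$, and $\mu(P_g-P_{\tilde g})=0$.

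On $\mathcal E$ we have $M\xi=tM\xi_0+O(1)$. On $\mathcal E^c$ we have $M\xi=T+(a-1)U^\circ$, and $\Omega T=0$ almost surely. Hence

$$\mathbb E\,\Omega[M\xi]=\eta^2\,\Omega[M\xi_0]+o(\eta^2).\tag{13}$$

To find $\delta$, compare with the linear system $\xi_a=(Z,aU^\circ)$, $Y_a=A\xi_a+N$. Its estimator gain is $F_a=F+O(\eta^2)$. Its error $e_a=\xi_a-F_aY_a$ is centered and independent of $Y_a$, with $\mathbb E|e_a|^2\le c$ for a constant $c$.

On $\mathcal E^c$ we have $(\xi,Y)=(\xi_a,Y_a)$. On $\mathcal E$ we have $\xi-F_aY=t(I-F_aA)\xi_0+O(1+|N|)$. Consequently, with remainders measured in $L^2$,

$$\xi-FY=t\Psi\xi_0\,1_{\mathcal E}+e_a1_{\mathcal E^c}+o(\eta).$$

Taking conditional expectations,

$$\delta=t\Psi\xi_0\,\mathbb P(\mathcal E|Y)+\mathbb E\{e_a1_{\mathcal E^c}|Y\}+o(\eta).\tag{14}$$

For the first term, we show that the receiver can detect $\mathcal E$. Let $\mathcal D=\{|Y-tA\xi_0|\le\sqrt t\}$. On $\mathcal E$ we have $Y-tA\xi_0=C(Z-tz_0)+N$, so $\mathbb P(\mathcal E\setminus\mathcal D)=o(p)$. The vector $Y_a$ is centered Gaussian with covariance tending to $\Sigma_Y$. By the first inequality in (12),

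$$\mathbb P(\mathcal D\setminus\mathcal E)\le\mathbb P\big(|Y_a-tA\xi_0|\le\sqrt t\big)\le e^{-t^2\Sigma_Y^{-1}[A\xi_0]/2+o(t^2)}=o(p).$$

Since $1_{\mathcal D}$ is a function of $Y$,

$$\mathbb E\big(\mathbb P(\mathcal E|Y)-1_{\mathcal E}\big)^2\le\mathbb E(1_{\mathcal D}-1_{\mathcal E})^2=o(p).\tag{15}$$

For the second term, let $w=\mathbb P(\mathcal E^c|Y_a)$, and let $f$ be a bounded measurable vector function. Using $\mathbb E\{e_a|Y_a\}=0$, and then the Cauchy–Schwarz inequality conditionally and unconditionally,

$$\begin{aligned}
\mathbb E\{f(Y)'e_a1_{\mathcal E^c}\}&=\mathbb E\{f(Y_a)'e_a(1_{\mathcal E^c}-w)\}\\
&\le\mathbb E\big\{|f(Y_a)|\sqrt{c\,w(1-w)}\big\}\\
&\le\sqrt{cp}\,\big(\mathbb E\{|f(Y_a)|^2w\}\big)^{1/2}\\
&=\sqrt{cp}\,\big(\mathbb E\{|f(Y)|^21_{\mathcal E^c}\}\big)^{1/2}.
\end{aligned}$$

By duality, the second term of (14) has $L^2$ norm at most $\sqrt{cp}=o(\eta)$. With (15), this shows that $\delta=t\Psi\xi_0\,1_{\mathcal E}+o(\eta)$ in $L^2$. Substituting this and (13) into (8) gives

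$$J(\tilde g)-J(g)=\eta^2\big(\Omega[M\xi_0]-V[\Psi\xi_0]+o(1)\big).$$

This is negative for large $t$, contradicting (i). The claim follows.

*Step 5: The matrix inequality.* Let

$$f_1(\xi)=\Omega[M\xi]-V[\Psi\xi],\qquad f_2(\xi)=\Sigma_Y^{-1}[A\xi]-|z|^2.$$

By Step 4, $f_1\ge0$ wherever $f_2>0$. Also $f_2(0,u)>0$ whenever $Hu\ne0$. Lemma 1 gives $\gamma\ge0$ with $f_1\ge\gamma f_2$.

Given any vector $\varepsilon$, put $y=A\varepsilon$ and $\xi=\varepsilon+\Gamma A'y$. Then

$$A\xi=\Sigma_Yy,\qquad\Psi\xi=\varepsilon,\qquad M\xi=M\varepsilon+\Sigma H'y,\qquad z=\varepsilon_Z+B'y.$$

Since $\Omega\Sigma=0$, we have $f_1(\xi)=\Omega[M\varepsilon]-V[\varepsilon]$. Since $y-B\varepsilon_Z=HM\varepsilon$,

$$\begin{aligned}
f_2(\xi)&=|y|^2+|B'y|^2+\Sigma[H'y]-|\varepsilon_Z+B'y|^2\\
&=|HM\varepsilon|^2-K^{-1}[\varepsilon_Z]+\Sigma[H'y].
\end{aligned}$$

The last term is nonnegative. Thus $f_1\ge\gamma f_2$ implies $V[\varepsilon]\le(\Omega-\gamma H'H)[M\varepsilon]+\gamma K^{-1}[\varepsilon_Z]$, which is (6). $\square$

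**Remark 1.** For a given $g$, conditions (5) and (6) are affine in $(\mu,\gamma)$. To decide whether a game has a linear equilibrium, it suffices to test any one policy that is best in the linear class. If the test fails, Step 4 produces a better single-letter policy, which is deterministic when $\Sigma=0$.

**Remark 2.** In Step 4, $t^2$ plays the role of a block length, as it does for the rare large pulses that achieve capacity per unit cost [19]. This is why (i) and (ii) coincide.

**Remark 3.** Assumption (4) is used only to obtain $\Omega\succeq\gamma H'H$. Without it, (iii) remains necessary, and is sufficient once this inequality is added. Some such condition is needed. Take $d=m=1$, $Y=U+N$, $P=\infty$, $Q=\operatorname{diag}(0,3)$ and $V=\operatorname{diag}(2,-2)$. The policy $U=0$ satisfies (iii) with $\gamma=2$ and costs $2$, whereas $U=sZ$ costs $2-s^2+O(s^4)$.

### B. Costs without Product Terms

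If neither cost contains a product of $U$ and $\hat X$, then $V=\operatorname{diag}(V_0,0)$ and the criterion simplifies.

**Lemma 3.** *Let $V=\operatorname{diag}(V_0,0)$, where $V_0$ has a positive eigenvalue. An admissible linear policy is an equilibrium if and only if there exist $\gamma>0$ and $\mu\ge0$, with $\mu=0$ if $P_g<P$, such that $H\Sigma=0$, $(Q_{UU}+\mu I)\Sigma=0$, and*

$$(Q_{UU}+\mu I)G+Q_{UZ}=H'BKV_0K,\tag{16}$$

$$Q_{UU}+\mu I+H'BKV_0KB'H\succeq\gamma H'H,\tag{17}$$

$$V_0\preceq\gamma K^{-1}.\tag{18}$$

*Proof.* In the coordinates $(\varepsilon_Z,M\varepsilon)$, (6) splits into (18) and $\Omega\succeq\gamma H'H$. Hence $\gamma>0$, and $H\Sigma=0$ by (9). Whenever $H\Sigma=0$, we have $F_Z=KB'$, so

$$\Phi[\xi]=Q[\xi]+(KV_0K)[z-B'HM\xi].$$

Thus $\Omega$ is the left side of (17), and $\Omega\Sigma=(Q_{UU}+\mu I)\Sigma$. The equation $\Omega G+\Phi_{UZ}=0$ becomes (16). $\square$

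## IV. Vector Channels and Receiver Side Information

Let the receiver observe a channel output $H_0U+N_1$ and side information $W=C_0Z+N_2$. This is (2) with $H=\begin{bmatrix}H_0\\0\end{bmatrix}$ and $C=\begin{bmatrix}0\\C_0\end{bmatrix}$, so $H'C=0$. Assume that $P<\infty$ and that neither cost involves $U$. Up to a constant, $J=\mathbb E\,V_0[Z-\hat Z]$. If $V_0\preceq0$, sending nothing is optimal, so we assume that $V_0$ has a positive eigenvalue.

Let $h_1\ge h_2\ge\dots$ be the eigenvalues of $H'H$. Define the water level $\nu$ by $\sum_{h_i>0}(\nu-1/h_i)^+=P$, and let $\ell$ be the number of indices with $\nu h_i>1$.

**Theorem 4.** *A linear equilibrium exists if and only if there are $\gamma>0$ and orthonormal $v_1,\dots,v_\ell\in\mathbb R^d$ such that*

$$C_0v_i=0,\qquad V_0v_i=\gamma\nu h_i\,v_i\qquad(i\le\ell),\tag{19}$$

$$V_0[v]\le\gamma\big(|v|^2+|C_0v|^2\big)\qquad\text{for all }v\perp v_1,\dots,v_\ell.\tag{20}$$

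*The linear equilibria are then exactly the policies*

$$U=\sum_{i\le\ell}\sqrt{\nu-1/h_i}\;w_i\,v_i'Z,\tag{21}$$

*where the $v_i$ are as above and the $w_i$ are orthonormal with $H'Hw_i=h_iw_i$.*

*Proof.* Here $Q_{UU}=0$, $Q_{UZ}=0$, $H'B=H'HG$, and $K^{-1}=I+C_0'C_0+G'H'HG$. Conditions (16) and (17) together are equivalent to

$$\mu G=H'HG\,KV_0K,\qquad\mu(I+GG'H'H)\succeq\gamma H'H,\tag{22}$$

where the first equation makes $\mu GG'H'H$ symmetric.

Suppose that $g$ is a linear equilibrium. Since $\gamma>0$ and $H\ne0$, (22) forces $\mu>0$. Hence $\Sigma=0$, $\operatorname{tr}GG'=P$, and $GG'$ commutes with $H'H$. Take a common orthonormal eigenbasis $w_i$, with $H'Hw_i=h_iw_i$ and $GG'w_i=p_iw_i$. Then $G=\sum_{p_i>0}\sqrt{p_i}\,w_iv_i'$ with orthonormal $v_i$, and (22) reads

$$\mu v_i=h_iKV_0Kv_i\quad(p_i>0),\qquad\mu(1+p_ih_i)\ge\gamma h_i\quad(\text{all }i).\tag{23}$$

If $p_i>0$, then $h_i>0$. Using (23), (18) and $K\preceq(I+G'H'HG)^{-1}$, we obtain

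$$\frac\mu{h_i}=(KV_0K)[v_i]\le\gamma K[v_i]\le\frac\gamma{1+p_ih_i}\le\frac\mu{h_i}.$$

So equality holds throughout. Thus $p_i+1/h_i=\gamma/\mu$ when $p_i>0$, while (23) gives $\gamma h_i\le\mu$ when $p_i=0$. The $p_i$ are therefore the water-filling powers, and $\nu=\gamma/\mu$.

Equality in the middle inequality gives $Kv_i=(I+G'H'HG)^{-1}v_i=v_i/(\nu h_i)$. Hence $C_0'C_0v_i=0$, and (23) yields (19). Restricting (18) to the orthogonal complement of the $v_i$ gives (20).

Conversely, assume (19) and (20), use the policy (21), and set $\mu=\gamma/\nu$. Then $K^{-1}v_i=\nu h_iv_i$. The symmetric matrix $\gamma K^{-1}-V_0$ annihilates each $v_i$ and is nonnegative on their orthogonal complement, so (18) holds. Both parts of (23) hold by substitution, and Lemma 3 applies. $\square$

**Corollary 1.** *Consider the model of Theorem 1 with receiver side information $W$, where $(X,\theta,W)$ is centered Gaussian with nonsingular covariance. For every positive power and noise variance, a linear equilibrium exists if and only if*

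$$\mathbb E\{(X+\alpha\theta)W\}=0,$$

*with $\alpha$ as in (1). In that case, and also without side information, the only equilibria are the two full-power multiples of $X+\alpha\theta$.*

*Proof.* Here $\ell=1$ and $V_0=R_{X\theta}^{1/2}V_*R_{X\theta}^{1/2}$, where $V_*=\begin{bmatrix}1&1\\1&0\end{bmatrix}$. So $V_0$ has one eigenvalue of each sign. From $(r+\rho)\alpha^2+\alpha=1$ we get

$$V_*R_{X\theta}(1,\alpha)'=\sigma_X^2(\rho+1/\alpha)(1,\alpha)'.$$

This eigenvalue is positive because $1+4(r+\rho)>(1+2\rho)^2$. Hence (19) makes $v_1'Z$ proportional to $X+\alpha\theta$, and (20) holds automatically. What remains is $C_0v_1=0$, which is the stated condition. Uniqueness follows from (21) and the last assertion of Theorem 3. $\square$

**Remark 4.** The condition in [1, Theorem 11] involves an implicit, rate-dependent coefficient and concerns only Shannon sense optimality. Corollary 1 replaces that coefficient by $\alpha$. It also rules out the possibility, raised in [1, Remark 10], that a linear policy is optimal among single-letter policies but not in the Shannon sense.

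**Remark 5.** Over a scalar channel without side information, Theorem 4 reduces to $\lambda_1\ge(1+h_1P)\lambda_2$, where $\lambda_1\ge\lambda_2$ are the largest eigenvalues of $V_0$. Theorem 1 is a case with $\lambda_2<0$. With a common mean-square objective, linear coding of two i.i.d. Gaussian sources over one channel is beaten by a zero-delay code at every positive signal-to-noise ratio. By (19), the same holds for one source whose side information has any correlation in $(0,1)$.

## V. Applications to Decentralized Control

### A. A Game without Product Terms

According to [1, Theorem 12], the scalar-channel game has a linear solution whenever neither cost contains a product of $U$ and $\hat X$. This fails in general.

**Theorem 5.** *Let $X,\theta,N$ be independent standard Gaussian variables, let $Y=U+N$ and $P=\infty$, and let*

$$\varphi_E=(X+\theta-\hat X)^2+\tfrac12U^2-10\,U\theta,\qquad\varphi_D=(X-\hat X)^2.$$

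*Then no linear or affine policy is an equilibrium.*

*Proof.* A nonzero mean of $U$ only increases the cost, so suppose that a linear policy with $G=b'$ is an equilibrium. Apply Lemma 3 with $V_0=V_*$, $Q_{UU}=1/2$, $Q_{UZ}=(0,-5)$ and $\mu=0$. The operator norms satisfy $\|V_*\|\le2$ and $\|K\|\le1$, and $Kb=b/(1+|b|^2)$. By (16),

$$|b-(0,10)'|=2|KV_*Kb|\le\frac{4|b|}{1+|b|^2}\le2.$$

Hence $|b|\ge8$, and the same bound improves to $|b-(0,10)'|\le1/2$. So $\tau=b_1/b_2$ satisfies $|\tau|\le1/19$.

Now (17) gives $\gamma\le\frac12+2/|b|^2<0.54$. Evaluating (18) at $(1,-\tau)'$, which is orthogonal to $b$, gives $\gamma\ge(1-2\tau)/(1+\tau^2)>0.89$. This is a contradiction. $\square$

**Remark 6.** The cross term pulls $U$ toward $10\theta$, which then acts as interference known to the transmitter, as in dirty-paper coding [20]. This requires two source dimensions, so it does not arise in the scalar teams of [14].

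### B. The Vector Witsenhausen Problem

Let $U\in\mathbb R^d$ be the state after the first control, with $Y=U+N$ and $P=\infty$. For $k_i,\sigma_i>0$, take

$$\varphi_E=\varphi_D=\sum_{i=1}^dk_i^2(U_i-\sigma_iZ_i)^2+|U-\hat X|^2,$$

where subscripts now denote coordinates. The case of identical coordinates is the one approximated within a constant factor in [21].

**Theorem 6.** *A linear optimum exists if and only if there are $s_1,\dots,s_d>0$ and a single $\gamma$ such that, with $x_i=s_i^2/(1+s_i^2)$ and $\omega_i=k_i^2+(1-x_i)^2$,*

$$\omega_is_i=k_i^2\sigma_i,\qquad\gamma>x_i,\qquad\omega_i\ge\gamma+\frac\gamma{\gamma-x_i}\qquad(i\le d).\tag{24}$$

*In that case $U_i=s_iZ_i$ is optimal at every block length.*

*Proof.* Here $V=\operatorname{diag}(0,I)$, and $\Phi_{UZ}=-\operatorname{diag}(k_i^2\sigma_i)$ for every linear policy. By (5), a linear optimum has $G\ne0$, so $\gamma>0$. By Theorem 3, $\Sigma=0$ and all optima have the same output law.

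For each diagonal sign matrix $S$, the policy $SGS$ is also optimal, so $SGG'S=GG'$. Hence $GG'=\operatorname{diag}(s_i^2)$ for some $s_i\ge0$. The estimation cost depends only on the law of $U$. Moreover, $\mathbb E(U_i-\sigma_iZ_i)^2\ge(s_i-\sigma_i)^2$, with equality only for $U_i=s_iZ_i$. Therefore $G=\operatorname{diag}(s_i)$.

For such a policy, $\Omega=\operatorname{diag}(\omega_i)$, and (5) is the first condition in (24), which forces $s_i>0$. Condition (6) says that, for each $i$ and all real $\tau,e$,

$$(\tau+s_ie)^2\le(\omega_i-\gamma)\tau^2+\gamma(1+s_i^2)e^2.$$

By the Cauchy–Schwarz inequality, this holds exactly when $0<\gamma<\omega_i$ and $1/(\omega_i-\gamma)+x_i/\gamma\le1$. These are equivalent to the other two conditions in (24). $\square$

**Remark 7.** For $d=1$, minimizing over $\gamma$ turns the inequalities in (24) into $\omega\ge(1+\sqrt x)^2$. With $q=1-\sqrt x$, the equality case is the curve of Theorem 2. Theorem 6 adds that block coding gives no gain anywhere in that linear region.

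**Remark 8.** Suppose all $k_i$ equal $k$. Decreasing $x_i$ relaxes the inequalities in (24), and by continuity a smaller $\sigma_i$ admits a smaller root $s_i$. Thus a linear optimum exists exactly when $k\ge k_c(\max_i\sigma_i)$. By rotation, this covers every nonsingular state covariance.

With unequal weights the coordinates interact, since (24) implies $k_i^2>\gamma>x_j$ for all $i,j$. The scalar problems $(k,\sigma)=(1/2,1/2)$ and $(2,17/16)$ each have a linear optimum. Their combination has none, because $k_1^2=1/4$ and $x_2=1/2$.

## VI. Discussion

For the games considered here, a linear policy that can be improved at some block length can already be improved at block length one. The inequality (6) decides both questions. Its multiplier $\gamma$ weights a relative entropy bound when it exists, and a rare event yields a better policy when it does not.

Two questions remain open. First, when the test fails we obtain a strict improvement, but it may be very small, and we do not identify the nonlinear optimum. Second, for games that violate (4), Remark 3 leaves a gap between the necessary and the sufficient conditions. Such games require both a conflict of objectives and a receiver whose preferred action depends on the channel input.
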